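\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\head}[2]{\vspace{.4cm}\noindent\underline{{\bf #1} #2}:\ }

\begin{document}

\begin{center}
{\bf\LARGE Gauge boson trapping\\[2mm] singles out de Sitter branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{abstract}
We study the trapping of a 5D vector field on a three-brane with an arbitrary warp factor and arbitrary bulk and brane mass terms. Of the two kinds of brane proposed by Ghoroku and Uekusa, only the dS brane has positive energy. Whenever mass terms are tuned to trap a massless vector, the energy is unbounded below, and on a Minkowski brane this happens at arbitrarily long wavelengths. In contrast, every dS brane obeying the null energy condition traps both the graviton and the gauge boson. Among all such $Z_2$ symmetric branes with given Hubble and Newton constants, the thin brane has the weakest gauge coupling and, at every momentum, the largest Kaluza--Klein shift of the inverse coupling. This gives sharp bounds which do not depend on the bulk matter.
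\end{abstract}

\section{Introduction}

A warped extra dimension can bind the graviton to a three-brane without being compactified \cite{RS}. If such a brane is to describe our world, it must bind the photon too. The norm of a gauge zero mode contains no warp factor, however, and it diverges for the Randall--Sundrum (RS) brane. The charge seen on that brane runs logarithmically to zero at long distances \cite{KSS}.

Ghoroku and Uekusa \cite{GU} described two remedies for a thin brane in an empty bulk. The first is a positive cosmological constant $\lambda$ on the brane, which makes the zero mode normalizable. The second keeps $\lambda=0$ and tunes a bulk vector mass against a negative mass term on the brane \cite{GN}. They left the choice between the two to observation.

Both ideas have been developed since. Trapping on dS branes has been verified in a number of solvable thick-brane models \cite{Guo,HRS,Liu}; see also \cite{HMS}. The tuned masses have been used in two-brane models \cite{BG1,BG2} and generated from couplings to the curvature \cite{geo}, and they remain in use \cite{Roh}. The closest earlier discussion of their stability is by Batell and Gherghetta \cite{BG2}. They observed that a St\"uckelberg scalar has a boundary kinetic term of the wrong sign, and they examined a special case with no bulk mass. They also pointed out that the sign need not imply negative energy at low energies, because the bulk contributes as well. For this reason the familiar ghost of a 4D vector with negative mass squared \cite{HCP} does not decide the question. The recent no-go theorem of \cite{End} concerns a different property, namely whether a zero mode can source the Einstein equations without changing the warped form of the metric.

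Our purpose is to settle the alternative of \cite{GU} without choosing a warp factor or a mass profile. We prove that the bulk never compensates the wrong sign: every tuning which traps a massless vector gives an energy unbounded below. For regular backgrounds obeying the null energy condition, and for the Maxwell kinetic term, we then find that \emph{a massless vector is trapped with non-negative energy if and only if $\lambda>0$ and all mass terms vanish}.

We also show that the thin dS branes of \cite{GU} are extremal among all dS branes obeying this condition. Their gauge coupling and their Kaluza--Klein (KK) corrections therefore bound those of every other model. Here we use the energy condition as a curvature bound with negative effective dimension, a point of view introduced for spin-two spectra in \cite{DDMT}. The related mathematical literature is \cite{Mil,Cal}.

\vspace{.4cm}
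Section 2 defines the model and the backgrounds. Section 3 treats localization without a brane mass term and proves the bounds. Section 4 treats tuned mass terms and completes the classification. The last section is a summary.

\section{Brane model and backgrounds with cosmological constant}

We consider 5D Einstein gravity with coupling $\kappa^2$, arbitrary matter and finitely many thin branes. The background is
\beq
 ds^2=W^2(y)\,g_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad y_-<y<y_+ ,
\eeq
where $g$ is the Minkowski, dS or AdS metric with $R_{\mu\nu}(g)=3\lambda g_{\mu\nu}$. Greek indices are raised with $g$, and $'=d/dy$. The warp factor is positive, continuous and piecewise smooth. Our brane, thin or thick, lies at $y=0$, and $W(0)=1$.

For the null vector $n=e_{\hat 0}+e_{\hat y}$ one has $R_{MN}n^Mn^N=-3[(W'/W)'+\lambda/W^2]$. The null energy condition is therefore
\beq
 \left({W'\over W}\right)'\le-{\lambda\over W^2}. \label{nec}
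\eeq
At a thin brane it says that the tension is non-negative. We use two terms.
\begin{itemize}
\item A background is \emph{admissible} if (\ref{nec}) holds and $y=0$ is a local maximum of $W$. For $\lambda\ge0$ and $Z_2$ symmetry the second condition follows from the first.
\item It is \emph{regular} if, towards each end, the curvatures $W''/W$ and $(W'^2-\lambda)/W^2$ stay bounded, and either $|y|\to\infty$ or $W\to0$. This excludes naked singularities and compactification by hand.
\end{itemize}
All solutions used in \cite{GU} have both properties. As in that paper, we work in the region between the bulk horizons when these exist. The norms of the constant vector and graviton modes are
\beq
 L=\int dy,\qquad \ell=\int W^2dy .
\eeq
When they are finite, the 4D couplings are $g_4^2=g_5^2/L$ and $\kappa_4^2=\kappa^2/\ell$.

The vector vanishes in the background, and its quadratic action is
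\beq
 S_{\rm A}=-\int d^4x\,dy\sqrt{-g}\left\{{Z\over4}F_{\mu\nu}F^{\mu\nu}+{Y\over2}F_{y\mu}F_y{}^{\mu}+{P\over2}A_\mu A^\mu+{U\over2}A_y^2\right\}. \label{SA}
\eeq
The four coefficients are piecewise smooth functions of $y$, with $Z,Y>0$ in the bulk. Both $Z$ and $P$ may also contain finitely many $\delta$-functions of either sign. The mass profiles $P$ and $U$ are arbitrary, except that we take $U=0$ if the bulk part of $P$ vanishes identically. This class contains dilaton factors, brane kinetic terms and the coupling $RA_MA^M$. The model of \cite{GU,GN} is
\beq
 Z=1,\qquad Y=W^2,\qquad P=M^2W^2+c\,\delta(y),\qquad U=M^2W^4 . \label{GUmodel}
\eeq

The field equations are
\beq
 Z\nabla^\nu F_{\nu\mu}+(YF_{y\mu})'=PA_\mu,\qquad Y\nabla^\mu F_{y\mu}=-UA_y . \label{eom}
\eeq
A transverse mode $A_\mu=\phi(y)a_\mu(x)$, $A_y=0$, of 4D mass $m$ obeys
\beq
 -(Y\phi')'+P\phi=m^2Z\phi . \label{mode}
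\eeq
We call it \emph{trapped} if its norm $\int Z\phi^2dy$ and both terms of
\beq
 q[\phi]=\int(Y\phi'^2+P\phi^2)\,dy
\eeq
converge absolutely. At the ends we impose the natural (Neumann) condition: $q[\phi]-m^2\int Z\phi^2dy$ is stationary under all variations with convergent integrals. In particular, a trapped massless mode $\phi_0$ has $q[\phi_0]=0$.

The properties of the backgrounds needed below depend on the sign of $\lambda$.

\head{(I)}{$\lambda=H^2>0$}
Let the background be admissible. Introduce $z$ by $dz=dy/W$, $z(0)=0$, and put $b=-W_z/W=-W'$. Then (\ref{nec}) reads $b_z\ge H^2-b^2$. The difference $d=b-H\tanh Hz$ satisfies
\[
 d_z\ge-(b+H\tanh Hz)\,d,\qquad d(0^+)\ge0,
\]
and it can only jump upwards at a thin brane. Multiplying by the integrating factor shows that $d\ge0$. Hence
\beq
 b\ge H\tanh Hz,\qquad W\le{1\over\cosh Hz}\qquad(z>0), \label{ricc}
\eeq
and the mirror statement holds for $z<0$.

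By a \emph{thin dS brane} we mean a $Z_2$ symmetric solution with only a cosmological constant $\Lambda$ in the bulk. On each side $W$ falls from 1 to 0 according to
\beq
 W'^2=\lambda+kW^2,\qquad k=-\Lambda/6\ge-\lambda . \label{thin}
\eeq
These are the solutions (I-1) and (I-2) of \cite{GU} and their limiting cases. They saturate (\ref{nec}) for $y\neq0$. Their graviton norm
\beq
 \ell=2\int_0^1{w^2\,dw\over\sqrt{\lambda+kw^2}} \label{ellk}
\eeq
decreases strictly from $\pi/2H$ to $0$ as $k$ runs from $-\lambda$ to $\infty$. For $k=\mu^2>0$, which means $H\ell<2/3$, we have $W=(H/\mu)\sinh\mu(y_H-|y|)$ and
\beq
 L={2\over\mu}\,{\rm arcsinh}{\mu\over H},\qquad
 \mu\ell=\sqrt{1+{H^2\over\mu^2}}-{H^2\over\mu^2}\,{\rm arcsinh}{\mu\over H}. \label{muell}
\eeq

\head{(II)}{$\lambda\le0$}
Every regular background has $L=\infty$. Indeed, suppose that $W\to0$ at a finite $y$. Bounded curvature gives $W'^2+|\lambda|\le C^2W^2$ near that point. Then $|(\ln W)'|\le C$, so $W$ cannot tend to zero there.

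\section{Vector localization: no brane mass term}

In this section we take the model (\ref{GUmodel}) with $c=0$ on an admissible background. We set $M=0$ in items (1)--(3).

\head{(1)}{Normalizability}
\emph{For $\lambda>0$ both the gauge boson and the graviton are trapped, and}
\beq
 L\le{\pi\over H},\qquad \ell\le{\pi\over2H}. \label{myers}
\eeq
\emph{For $\lambda\le0$ no gauge boson is trapped on a regular background.}

The condition $q[\phi_0]=0$ forces $\phi_0$ to be constant, so trapping is equivalent to $L<\infty$. Since $L=\int W\,dz$ and $\ell=\int W^3dz$, Eq.~(\ref{myers}) follows from (\ref{ricc}). The second statement follows from (II). It also excludes the massless mode reported numerically in \cite{GU} for $M=0$ at a special negative $\lambda$.

\head{(2)}{The gap}
\emph{For $\lambda>0$ every profile with $\int W^2\phi'^2dy<\infty$ satisfies}
\beq
 \int W^2\phi'^2dy\ \ge\ \int\left({\lambda\over4}+{\lambda\over2\cosh Hz}\right)[\phi-\phi(0)]^2\,dy . \label{hardy}
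\eeq
\emph{On a regular background the spectrum of $m^2$ is exactly $\{0\}\cup[\lambda/4,\infty)$, and no mode is trapped at the threshold.}

It is enough to treat $z>0$. Put $v=\phi-\phi(0)$ and $h=\sinh(Hz/2)$. Integration by parts gives
\[
 \int_0^R Wv_z^2\,dz=\int_0^R Wh^2\left[\left({v\over h}\right)_z\right]^2dz
 +\int_0^R W\,{bh_z-h_{zz}\over h}\,v^2dz+\left[W{h_z\over h}v^2\right]_0^R .
\]
The boundary term is non-negative at $R$. It vanishes at $0$, because $v^2\le z\int_0^z v_z^2\,dz$. By (\ref{ricc}),
\[
 {bh_z-h_{zz}\over h}\ge{H^2\over2}\tanh Hz\,\coth{Hz\over2}-{H^2\over4}
 ={H^2\over4}+{H^2\over2\cosh Hz}.
\]
Letting $R$ approach the end of the bulk proves (\ref{hardy}).

If $\phi\ne0$ is orthogonal to the zero mode, then $\int[\phi-\phi(0)]^2dy\ge\int\phi^2dy$. Thus $q[\phi]>(\lambda/4)\int\phi^2dy$, which excludes spectrum in $(0,\lambda/4)$ and an eigenvalue at $\lambda/4$. On a regular background the ends lie at finite $y$ by (\ref{myers}). There $W\to0$, $W'^2\to\lambda$ and $|z|\to\infty$. The Schr\"odinger potential for $W^{1/2}\phi$ is $W'^2/4+WW''/2$, and it tends to $\lambda/4$. So the whole half-line belongs to the spectrum.

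In geometric terms, (\ref{nec}) is the condition $CD(\lambda,0)$ for the measure $W dz$. Sharp Poincar\'e constants under such conditions were obtained in \cite{Cal}, following \cite{Mil}, and we do not claim the constant $\lambda/4$ as new mathematics. The form (\ref{hardy}), anchored at the brane, will also control massive fields.

\head{(3)}{The thin brane is extremal}
When $H$ is small the gap is small too, and one must ask how strongly the KK modes alter the Coulomb force. Let $s$ be the eigenvalue of the Euclidean Maxwell operator on the brane; at short distances $s=p^2$. Integrating out the bulk, the exchange amplitude between conserved brane currents is
\beq
 {g^2(s)\over s}={g_5^2\over\Pi(s)},\qquad
 \Pi(s)=\min_{\phi(0)=1}\int(W^2\phi'^2+s\phi^2)\,dy .
\eeq
The effect of the whole KK tower is measured by
\beq
 \Delta(s)\equiv g_5^2\left({1\over g_4^2}-{1\over g^2(s)}\right)=L-{\Pi(s)\over s}.
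\eeq
We now assume $Z_2$ symmetry. Without it, the argument applies to each side separately. By (\ref{ellk}) and (\ref{myers}), there is exactly one thin dS brane with the same $\lambda$ and $\ell=\kappa^2/\kappa_4^2$ as the given background. We mark its quantities with a bar.

\emph{Every $Z_2$ symmetric admissible background with $\lambda>0$ satisfies}
\beq
 L\le\bar L,\qquad 0\le\Delta(s)\le\bar\Delta(s)\quad\mbox{\emph{for all }}s>0 . \label{comp}
\eeq
\emph{Moreover $L=\bar L$ holds only for the thin brane itself.}

The two backgrounds have different ranges of $y$. They have the same range $0\le u<\ell/2$ of the coordinate
\beq
 u=\int_0^yW^2dy .
\eeq
Regard $V=W^2$ as a function of $u$. Then $V_u=2W'/W$, and (\ref{nec}) becomes
\beq
 V_{uu}\le-{2\lambda\over V^2},\qquad\mbox{while}\qquad \bar V_{uu}=-{2\lambda\over\bar V^2}. \label{Vuu}
\eeq
The next step is modelled on the comparison of isoperimetric profiles (cf.\ \cite{Mil}). Since $V$ is positive and decreasing, it has a limit $V(\ell/2)\ge0=\bar V(\ell/2)$. Also $V(0)=\bar V(0)=1$. Suppose that $\bar V>V$ somewhere, and take a maximal interval on which this holds. The difference $\bar V-V$ vanishes at its endpoints, and inside it
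\[
 (\bar V-V)_{uu}\ge2\lambda\left({1\over V^2}-{1\over\bar V^2}\right)>0 .
\]
A convex function which vanishes at both endpoints cannot be positive. Therefore
\beq
 V(u)\ge\bar V(u)\qquad\mbox{for all }u. \label{VV}
\eeq

Since $L=2\int_0^{\ell/2}du/V$, this proves $L\le\bar L$, with equality only if $V=\bar V$. In the definition of $\Pi$ we may restrict to even $\phi$ with $0\le\phi\le1$, because truncating $\phi$ does not raise the integral. Hence
\beq
 \Delta(s)=\max_{\phi(0)=1,\ 0\le\phi\le1}\ 2\int_0^{\ell/2}\left({1-\phi^2\over V}-{V^2\phi_u^2\over s}\right)du .
\eeq
The choice $\phi=1$ gives $\Delta\ge0$. For each allowed $\phi$, neither term of the integrand decreases when $V$ is replaced by $\bar V$. This completes the proof of (\ref{comp}).

\vspace{.3cm}
We evaluate the bounds for $H\ell<2/3$, with $\mu$ now \emph{defined} from $H$ and $\ell$ by (\ref{muell}). On the thin brane put $x=\coth\mu(y_H-y)$, which runs from $x_0=\sqrt{1+\lambda/\mu^2}$ to $\infty$. The minimizer and its flux $j=W^2\phi'$ obey
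\[
 j={\lambda\over\mu}\phi_x,\qquad \mu(x^2-1)j_x=s\phi .
\]
So $j$ solves Legendre's equation with $\sigma(\sigma+1)=s/\lambda$, $\sigma>0$. Normalizability selects $j\propto Q_\sigma(x)$. Using $\bar\Pi=-2j/\phi$ at $x_0$ and $\bar L=(2/\mu)Q_0(x_0)$, we find
\beq
 \bar\Delta={2\over\mu}G(x_0),\qquad
 G(x)=Q_0(x)+{Q_\sigma(x)\over(x^2-1)\,\partial_xQ_\sigma(x)} . \label{Dbar}
\eeq
Legendre's equation gives $G_x=-\sigma(\sigma+1)\,Q_\sigma^2/[(x^2-1)\partial_xQ_\sigma]^2<0$. As $x\to1$,
\[
 Q_\sigma=-{1\over2}\ln{x-1\over2}-\gamma_E-\psi(1+\sigma)+O(e),\qquad (x^2-1)\partial_xQ_\sigma=-1+O(e),
\]
where $e=(x-1)|\ln(x-1)|$, $\gamma_E$ is Euler's constant and $\psi$ is the digamma function. Thus $G(x_0)<G(1^+)=\gamma_E+\psi(1+\sigma)$, and we arrive at
\beq
 g_4^2\ge{\mu\,g_5^2\over2\,{\rm arcsinh}(\mu/H)},\qquad
 0\le{1\over g_4^2}-{1\over g^2(s)}<{2\,[\gamma_E+\psi(1+\sigma)]\over\mu\,g_5^2}. \label{bounds}
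\eeq

For $H\ell\ll1$ we have $\mu\simeq1/\ell$. The first bound is then $g_5^2/[2\ell\ln(2/H\ell)]$, and for $s\gg\lambda$ the second grows as $(\ell/g_5^2)\ln(s/\lambda)$. So the logarithm known from pure AdS$_5$ \cite{KSS} is the largest effect that any matter obeying (\ref{nec}) can produce. Its coefficient is fixed by the ratio of the two Newton constants.

\head{(4)}{Relation between $m^2$ and $M^2$}
\emph{For $\lambda>0$ and $M>0$, at most one transverse mode has $m^2\le\lambda/4$. With $Z_2$ symmetry, the bottom $m_1^2$ of the spectrum satisfies}
\beq
 \bar m_1^2\le m_1^2\le M^2\ell/L . \label{mM}
\eeq

If there were two such modes, a combination of them would vanish at $y=0$ and violate (\ref{hardy}). Next, $m_1^2$ is the infimum over bounded profiles of
\[
 \int(V^2\phi_u^2+M^2\phi^2)\,du\Big/\int\phi^2\,V^{-1}du .
\]
The lower bound follows from (\ref{VV}), and the upper bound from $\phi=1$. For a thin brane with $H\ll\mu$, one has $\ell/L\simeq1/[2\ln(2\mu/H)]$. The estimate $m^2=M^2/2$ of \cite{GU} therefore misses a logarithm.

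\section{Vector localization: tuned mass terms}

We return to the general action (\ref{SA}). The energy condition is needed in this section only for item (6).

Write the brane metric in static form, $g=-N^2dt^2+\gamma_{ij}dx^idx^j$, using the static patch when $\lambda>0$. With $E_i=F_{ti}$ and $E_y=F_{ty}$, the $t$ component of (\ref{eom}) is the Gauss constraint
\beq
 ZN\,D^i(E_i/N)+(YE_y)'+PA_t=0 , \label{gauss}
\eeq
where $D_i$ is the covariant derivative of $\gamma_{ij}$. On the constraint surface the Hamiltonian is
\begin{align}
 {\cal E}={1\over2}\int d^3x\,dy\sqrt\gamma\,\Big\{&{1\over N}\left(ZE_iE^i+YE_y^2+PA_t^2\right)\nonumber\\
 &+N\Big({Z\over2}F_{ij}F^{ij}+YF_{yi}F_y{}^i+PA_iA^i+UA_y^2\Big)\Big\}. \label{energy}
\end{align}

\head{(5)}{Negative energy}
\emph{Suppose that $P\not\equiv0$ and that a massless vector is trapped. Then ${\cal E}$ is unbounded below, for any warp factor and any $\lambda$. For $\lambda=0$ it takes negative values on data of arbitrarily small spatial momentum.}

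By (\ref{mode}), the zero mode $\phi_0$ is not constant. Consider
\beq
 A_\mu=\phi_0(y)\,\partial_\mu\theta(x),\qquad A_y=0,\qquad\Box\theta=0 . \label{null}
\eeq
This solves both equations (\ref{eom}). On the brane it looks like a gauge transformation, but it has $F_{y\mu}=\phi_0'\partial_\mu\theta\ne0$. We will see that its energy is zero and that it is not a minimum of the energy.

Choose an open interval $J$, free of branes, on which the coefficients are smooth and $\phi_0'\ne0$. If the bulk part of $P$ is not identically zero, we also require $P\neq0$ on $J$. This is possible because $(Y\phi_0')'=P\phi_0$ and the zeros of $\phi_0$ are isolated. Otherwise $P=U=0$ on $J$. In both cases (\ref{gauss}) is the only constraint on $(A_M,E_i,E_y)$ in $J$. Take a smooth $\eta(y)$, compactly supported in $J$, with
\[
 I\equiv\int\phi_0'\,\eta\,dy>0 .
\]
If $Z_2$ symmetry is imposed, add to $\eta$ its odd mirror image.

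Let $f(x^i)\ne0$ be smooth with compact support, and define
\[
 {\cal D}f=-ND^i(N^{-1}\partial_if),\qquad\langle f_1,f_2\rangle=\int d^3x\sqrt\gamma\,N^{-1}f_1f_2 .
\]
Then $\langle f,{\cal D}f\rangle=\int d^3x\sqrt\gamma\,N^{-1}\partial_if\,\partial^if>0$. Our initial data are
\beq
 A_i=A_y=0,\quad A_t=\phi_0f,\quad E_i=\epsilon\,{\eta'\over Z}\,\partial_if,\quad E_y=-\phi_0'f+\epsilon\,{\eta\over Y}\,{\cal D}f . \label{data}
\eeq
In (\ref{gauss}) the terms without $\epsilon$ cancel by the zero-mode equation, and the two terms $\mp\epsilon\eta'{\cal D}f$ cancel each other. Outside the support of $\eta$ the data are those of the solution (\ref{null}) with $\theta=0$ and $\partial_t\theta=f$. All junction and boundary conditions are therefore satisfied.

Substitution in (\ref{energy}) gives
\begin{align}
 2{\cal E}={}&q[\phi_0]\,\langle f,f\rangle-2\epsilon I\,\langle f,{\cal D}f\rangle\nonumber\\
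 &+\epsilon^2\left\{\langle f,{\cal D}f\rangle\int{\eta'^2\over Z}dy+\langle{\cal D}f,{\cal D}f\rangle\int{\eta^2\over Y}dy\right\}. \label{neg}
\end{align}
The first term vanishes because the mode is massless. Hence ${\cal E}<0$ for small $\epsilon>0$, and rescaling $f$ makes ${\cal E}$ arbitrarily negative.

For $\lambda=0$ we may take $f$ to be a rapidly decreasing wave packet with momenta below some $p_0$. Then $\langle{\cal D}f,{\cal D}f\rangle\le p_0^2\langle f,{\cal D}f\rangle$, so ${\cal E}<0$ whenever
\beq
 0<\epsilon<2I\Big/\int\left({\eta'^2\over Z}+p_0^2\,{\eta^2\over Y}\right)dy .
\eeq
One fixed $\eta$ and one fixed $\epsilon$ thus work for all smaller momenta. This proves the statement. At long wavelengths the bulk could outweigh the negative mass term only through $q[\phi_0]$, and the tuning sets exactly this quantity to zero.

\head{(6)}{Classification}
\emph{Take a regular admissible background, the Maxwell kinetic term $Z=1$, $Y=W^2$, and any mass profiles allowed in (\ref{SA}). The theory has non-negative energy and a trapped massless vector if and only if $\lambda>0$ and $P=U=0$. In that case the graviton is trapped as well.}

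If the energy is non-negative and a massless vector is trapped, item (5) gives $P=0$, and hence $U=0$. Item (1) then gives $\lambda>0$. Conversely, for $P=U=0$ the energy (\ref{energy}) is a sum of squares, and for $\lambda>0$ item (1) supplies both zero modes.

\head{(7)}{Dependence on the brane coupling}
One might hope to remove the instability by a small detuning. We examine this in the model (\ref{GUmodel}) with $M>0$ and any warp factor.

Besides the transverse modes there are scalar modes
\[
 A_\mu=\chi(y)\partial_\mu\theta,\qquad A_y=\beta(y)\theta,\qquad\Box\theta=-s\theta ,
\]
with $m^2=-s$. For $s>0$, Eqs.~(\ref{eom}) reduce to
\beq
 \beta={sY\chi'\over U+sY},\qquad(Y_s\chi')'=P\chi,\qquad Y_s\equiv{YU\over U+sY}={M^2W^4\over M^2W^2+s}. \label{scalar}
\eeq
For $s\ge0$ define
\begin{align}
 \Pi_T(s)&=\min_{\phi(0)=1}\int\left[W^2\phi'^2+(M^2W^2+s)\phi^2\right]dy,\\
 \Pi_L(s)&=\min_{\chi(0)=1}\int\left[Y_s\chi'^2+M^2W^2\chi^2\right]dy .
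\end{align}
Each minimum is attained, since it is that of a Hilbert norm on a closed hyperplane. The minimizers lie between 0 and 1, and they are not constant because $M>0$. They solve the respective mode equations with a source $(c+\Pi_{T,L})\delta(y)$. So a vector or scalar mode with $m^2=-s$ exists when $c+\Pi_T(s)=0$ or $c+\Pi_L(s)=0$, respectively. The two problems coincide at $s=0$, and we put
\beq
 c_*=-\Pi_T(0)=-\Pi_L(0)<0 .
\eeq
Then the following holds.
\begin{itemize}
\item \emph{For $c\ge0$ the energy is non-negative, but no massless vector is trapped.}
\item \emph{For $c_*<c<0$ there is a trapped scalar which is both a tachyon and a ghost. Its mass tends to zero as $c\to c_*$.}
\item \emph{A massless vector can be trapped only at $c=c_*$. There the longitudinal kernel $c+\Pi_L(s)$ is negative for every $s>0$.}
\item \emph{For $c<c_*$ there is a trapped tachyonic vector.}
\end{itemize}

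The first case follows from (\ref{energy}) and $q>0$. For the others we show that, as $s$ runs from $0$ to $\infty$, $\Pi_T$ rises continuously from $|c_*|$ to $\infty$, while $\Pi_L$ falls continuously from $|c_*|$ to $0$.

Strict monotonicity follows by using the minimizer at one value of $s$ as a trial function at another. For large $s$, restrict the first integral to a fixed interval $[0,\delta]$ on which $W\ge w>0$. This gives $\Pi_T\ge w\sqrt s\,\tanh(\delta\sqrt s/w)\to\infty$. A tent function of small width $\delta$ gives $\Pi_L\le C(\delta+1/s\delta)$, which tends to zero for $\delta=s^{-1/2}$.

For $0<s<s'$ the integrands differ by at most a factor $s'/s$, so both functions are continuous for $s>0$. It remains to consider $s\to0$. For $\Pi_T$, multiply the $s=0$ minimizer by a smooth cutoff $\rho(y/R)$. The product is square integrable, and its $s=0$ integral tends to $\Pi_T(0)$ as $R\to\infty$, because $\int W^2\phi^2dy<\infty$. Hence $\Pi_T(s)\to\Pi_T(0)$. For $\Pi_L$, the minimizers are bounded in $H^1$ on each compact interval, and there $Y_s\to W^2$ uniformly. A weak limit has $\chi(0)=1$, so lower semicontinuity gives $\Pi_L(0)\le\lim_{s\to0}\Pi_L(s)$. Monotonicity gives the reverse inequality.

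Finally we find the sign of the scalar's kinetic term. From (\ref{scalar}), $Y(\chi'-\beta)^2+U\beta^2/s=Y_s\chi'^2$. When $c+\Pi_L(s)=0$ this implies
\[
 \int\left[Y(\chi'-\beta)^2+P\chi^2\right]dy=-{\cal N},\qquad{\cal N}={1\over s}\int U\beta^2dy\in(0,\infty).
\]
Inserting the profiles in (\ref{SA}) with arbitrary $\theta(x)$ yields
\beq
 S_{\rm A}=-{\cal N}\int d^4x\sqrt{-g}\left[-{1\over2}(\partial\theta)^2+{s\over2}\,\theta^2\right].
\eeq
This is a scalar with $m^2=-s$ and the wrong overall sign, as claimed.

The tuned point is thus the boundary between two tachyonic phases. For very small $|c|$ the ghost is heavy and may lie above the cutoff of the theory. Near the tuned point it is light.

\head{(8)}{The RS brane}
For $W=e^{-\mu|y|}$ everything is explicit. Put $\nu=\sqrt{1+M^2/\mu^2}$ and $s=p^2$. For $y>0$ the minimizers have $\phi\propto W^{-1}K_\nu(p/\mu W)$ and $Y_s\chi'\propto WK_\nu(p/\mu W)$. Therefore
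\beq
 \Pi_T=2\mu(\nu-1+r),\qquad\Pi_L={2\mu(\nu^2-1)\over\nu+1+r},\qquad r={p\over\mu}\,{K_{\nu-1}(p/\mu)\over K_\nu(p/\mu)} .
\eeq
Thus $c_*$ equals the tuned value $\hat c=-2\mu(\nu-1)$ of \cite{GU,GN}. At this value the Euclidean brane-to-brane propagator is
\beq
 D_{\mu\nu}={1\over2\mu r}\left[\delta_{\mu\nu}-(1-\xi){p_\mu p_\nu\over p^2}\right]+{p_\mu p_\nu\over\hat c\,p^2},\qquad\xi=-{\nu+1\over\nu-1}. \label{prop}
\eeq
As $p\to0$, $2\mu r\simeq p^2/[(\nu-1)\mu]$. The leading term is the propagator of Maxwell theory \emph{with} a covariant gauge-fixing term, including its double pole, although no gauge has been fixed.

The corresponding dipole ghost solves the 5D equations exactly. Let $a_\mu$ obey $\Box a_\mu=(1-\xi^{-1})\partial_\mu\partial^\nu a_\nu$, and put $B=\xi^{-1}\partial^\nu a_\nu$, so that $\Box B=0$. With $\alpha=\nu-1$, set
\beq
 A_\mu=W^\alpha a_\mu-{W^{\alpha-2}\over2\alpha\mu^2}\,\partial_\mu B,\qquad
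 A_y=-{\rm sgn}(y)\,{W^{\alpha-2}\over\alpha\mu}\,B . \label{dipole}
\eeq
Then
\[
 \partial^\nu F_{\nu\mu}=-W^\alpha\partial_\mu B,\qquad
 W^2F_{y\mu}={\rm sgn}(y)\left[-\alpha\mu W^{\alpha+2}a_\mu+{W^\alpha\over2\mu}\partial_\mu B\right].
\]
Using $M^2=\alpha(\alpha+2)\mu^2$ and $\hat c=-2\alpha\mu$, one sees that both equations (\ref{eom}) hold, including the $\delta$-function terms. For $\nu>2$ all the $y$ integrals in the energy converge. The massless sector then has four polarizations instead of two.

A massless pole in the scalar Green function was already seen in \cite{GN}, where it was regarded as invisible because $A_y$ is odd. Equation (\ref{prop}) shows that it appears in $A_\mu$ on the brane. Conserved brane currents do not excite it at linear order. Nevertheless it is not a gauge artifact. The mode (\ref{null}) has a non-zero stress tensor, and it couples to a conserved bulk current density through $\int\phi_0'\,\theta J^y$.

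\vspace{.3cm}
We can also keep $c=\hat c$ and pass to a thin dS brane with the same $\mu$. There $V_u=-2\sqrt{\mu^2+\lambda/V}<-2\mu$, so $V$ lies below its RS value $1-2\mu u$ and the range of $u$ is shorter. Since $|c_*|=2\min\int(V^2\phi_u^2+M^2\phi^2)\,du$, we get $\hat c<c_*$. By item (7), the vector tachyon found in \cite{GU} by expansion and numerically exists for all $M>0$ and $\lambda>0$.

\section{Summary}

We have classified the trapping of a massless vector with the Maxwell kinetic term, for every regular brane background obeying the null energy condition and for arbitrary mass profiles. Positivity of the energy leaves one possibility: unbroken gauge symmetry in the bulk and a positive cosmological constant on the brane.

For $\lambda>0$, trapping does not depend on what the brane is made of. The spectrum consists of the zero mode and a continuum starting at $\lambda/4$. At fixed Hubble and Newton constants, the thin branes of \cite{GU} have the weakest gauge coupling and the largest KK shift of the inverse coupling. The bounds (\ref{comp}) are therefore sharp.

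For $\lambda=0$, the tuned mass terms of \cite{GN} give negative energy at long wavelengths, and so does every other tuning within (\ref{SA}). In the model (\ref{GUmodel}) a small detuning in either direction produces a tachyon. For $\lambda<0$ no value of $\lambda$ traps a massless vector with non-negative energy.

Our results concern the quadratic action, and we do not claim that the zero mode defines a consistent nonlinear truncation in the sense of \cite{End}. A flat brane can still trap a photon if the extra dimension is compact or singular, or if the kinetic term is multiplied by a dilaton \cite{KT}. The dilaton theory has been regarded as equivalent to the theory with tuned masses \cite{GU,TASI}. To compare them, take the gauge-invariant action for $\hat A_M$ with coefficients $Z\phi_0^2$ and $Y\phi_0^2$, and set $A_M=\phi_0\hat A_M$. One obtains the Lagrangian of (\ref{SA}) with the same $P$, but with $-UA_y^2/2$ replaced by $-Y(\phi_0'/\phi_0)A^\mu\partial_\mu A_y$. The two theories therefore share their transverse modes. By item (5) they cannot be equivalent beyond this, since only the gauge-invariant one has non-negative energy.

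\begin{thebibliography}{99}
\bibitem{RS} L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 4690, hep-th/9906064.
\bibitem{KSS} N.~Kaloper, E.~Silverstein and L.~Susskind, ``Gauge symmetry and localized gravity in M theory'', hep-th/0006192.
\bibitem{GU} K.~Ghoroku and N.~Uekusa, ``Gauge symmetry and cosmological constant on a brane'', hep-th/0212102.
\bibitem{GN} K.~Ghoroku and A.~Nakamura, ``Massive vector trapping as a gauge boson on a brane'', hep-th/0106145.
\bibitem{Guo} H.~Guo et al., ``Localization of bulk matter fields, the hierarchy problem and corrections to Coulomb's law on a pure de Sitter thick braneworld'', arXiv:1103.2430.
\bibitem{HRS} A.~Herrera-Aguilar, A.~D.~Rojas and E.~Santos-Rodr\'{\i}guez, ``Localization of gauge fields in a tachyonic de Sitter thick braneworld'', arXiv:1401.0999.
\bibitem{Liu} Y.-X.~Liu, ``Introduction to extra dimensions and thick braneworlds'', arXiv:1707.08541.
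\bibitem{HMS} J.~Hubisz, H.~Moradipasha and P.~Singh, ``Anomalies at the end of the universe?'', arXiv:2609.10459.
\bibitem{BG1} B.~Batell and T.~Gherghetta, ``Localized U(1) gauge fields, millicharged particles, and holography'', hep-ph/0512356.
\bibitem{BG2} B.~Batell and T.~Gherghetta, ``Yang-Mills localization in warped space'', hep-th/0611305, Section 3.2.
\bibitem{geo} G.~Alencar, R.~R.~Landim, M.~O.~Tahim and R.~N.~Costa Filho, ``Gauge field localization on the brane through geometrical coupling'', arXiv:1409.4396; Z.-H.~Zhao, Q.-Y.~Xie and Y.~Zhong, ``New localization method of U(1) gauge vector field on flat branes in (asymptotic) AdS$_5$ spacetime'', arXiv:1406.3098.
\bibitem{Roh} M.~T.~Rohman, ``Resonances of nonminimally coupled matter fields in scalar thick branes'', arXiv:2612.14594.
\bibitem{HCP} B.~Himmetoglu, C.~R.~Contaldi and M.~Peloso, ``Instability of anisotropic cosmological solutions supported by vector fields'', arXiv:0809.2779.
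\bibitem{End} G.~Alencar, R.~S.~Almeida, R.~N.~Costa Filho, T.~M.~Crispim and F.~S.~N.~Lobo, ``The end of the road for bulk fields in warped Randall-Sundrum braneworlds'', arXiv:2601.05190.
\bibitem{DDMT} G.~B.~De Luca, N.~De Ponti, A.~Mondino and A.~Tomasiello, ``Gravity from thermodynamics: optimal transport and negative effective dimensions'', arXiv:2212.02511.
\bibitem{Mil} E.~Milman, ``Beyond traditional curvature-dimension I'', Trans.\ Amer.\ Math.\ Soc.\ {\bf 369} (2017) 3605, arXiv:1409.4109.
\bibitem{Cal} E.~Calderon, ``Functional inequalities on weighted Riemannian manifolds subject to curvature-dimension conditions'', arXiv:1905.08866.
\bibitem{KT} A.~Kehagias and K.~Tamvakis, ``Localized gravitons, gauge bosons and chiral fermions in smooth spaces generated by a bounce'', hep-th/0010112.
\bibitem{TASI} T.~Gherghetta, ``TASI lectures on a holographic view of beyond the Standard Model physics'', arXiv:1008.2570.
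\end{thebibliography}

\end{document}
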